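\documentclass[11pt]{article}

\usepackage[margin=1.1in]{geometry}
\usepackage{mathtools,amssymb,amsthm,mathrsfs}
\usepackage[hidelinks]{hyperref}

\title{A Short Construction of Positive Curvature\\ on the Gromoll--Meyer Sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\HH}{\mathbb H}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\grad}{\operatorname{grad}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\A}{\mathscr A}
\newcommand{\B}{\mathscr B}
\newcommand{\U}{\mathcal U}
\newcommand{\C}{\mathcal C}
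\newcommand{\eps}{\varepsilon}
\newcommand{\bi}{\mathbf i}
\newcommand{\bj}{\mathbf j}
\newcommand{\bk}{\mathbf k}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\maketitle

\begin{abstract}
Guo, Fang and Lu showed, with computer assistance, that a Cheeger deformation
of the Eschenburg--Kerin metric on the Gromoll--Meyer sphere is a
\(C^\infty\) limit of positively curved metrics. We give a short proof by
hand, with the same limit metric and the same curvature bound, along a new
explicit family. Near the larger of the two families of zero-curvature
planes, completing a single square leaves the constant \(1/8\). Near the
smaller one, the estimate is a Cauchy--Schwarz inequality with five terms.
\end{abstract}

\section{Introduction}

The quotient \(\Sigma=\Sp(2)//\Sp(1)\) of Gromoll and Meyer~\cite{GM74} was
the first exotic sphere known to admit nonnegative sectional curvature.
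Wilhelm~\cite{W01}, and later Eschenburg and Kerin~\cite{EK08}, found metrics
on it that are positively curved over an open dense set. Petersen and
Wilhelm~\cite{PW08} proposed a way to remove the remaining zero planes.

Several constructions of positive curvature on \(\Sigma\) appeared in 2026,
after the perturbative construction of Brendle and Hung~\cite{BH26} on
\(S^2\times S^2\). Ouyang~\cite{Ouy26} deforms the bi-invariant metric of
\(\Sp(2)\) and bounds a third-order coefficient through an algebraic analysis
of a critical set. He, Liu and Yau~\cite{HLY26} treat all homotopy
seven-spheres by gluing two positively curved disks.

Guo, Fang and Lu~\cite[Theorem 1.1]{GFL26} approximate a prescribed metric,
namely a Cheeger deformation \(g_{0,0}\) of the Eschenburg--Kerin metric,
which the other two constructions do not address. Their main estimate uses a
twenty-parameter family of dual solutions and a machine check of
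\(31{,}578\) Bernstein coefficients. We prove their approximation theorem by
a direct second-order calculation.

\begin{theorem}\label{thm:main}
The metric \(g_{0,0}\) lies in the \(C^\infty\) closure of the positively
curved metrics on \(\Sigma\). Specifically, let
\(g_\eps=g_{\eps,\eps^3}\), with \(g_{\eps,t}\) given explicitly by
\eqref{eq:tensors}--\eqref{eq:family}. Then \(g_\eps\to g_{0,0}\) in
\(C^\infty\) as \(\eps\to0^+\), and for some \(c,\eps_0>0\),
\[
 \min_{\Pi\in\Gr_2(T\Sigma)}\sec_{g_\eps}(\Pi)\ge c\,\eps^6
 \qquad(0<\eps<\eps_0).
\]
\end{theorem}

The limit metric and the bound are those of~\cite{GFL26}. The approximating
family is different, and we make no claim about the particular coefficients
chosen there. Our argument also recovers the parameter region
of~\cite[Corollary 1.2]{GFL26}.

\begin{corollary}\label{cor:region}
For suitable \(c,c_0,\eps_0>0\), one has \(\sec_{g_{\eps,t}}\ge ct^2\)
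whenever \(0<\eps<\eps_0\) and \(0<t\le c_0\eps^2\).
\end{corollary}

We keep the plan of~\cite{GFL26}. The metric \(g_{0,0}\) is a quotient of a
bi-invariant metric on a product group, and its zero planes are tangent to
two families of flats, \(\A\) and \(\B\), classified in~\cite{EK08}. A
perturbation of size \(\eps\) removes \(\B\) and leaves \(\A\) intact, in the
spirit of~\cite{PW09}. A much smaller one, of size \(t\), then removes
\(\A\). The general shape of our first tensor and the variation formula of
Section~\ref{sec:variation} also come from~\cite{GFL26}.

The main new ingredient is the second tensor. Along each \(\A\) flat, the
antisymmetrized derivative of this tensor is a \emph{parallel} normal field.
This makes the first variation of curvature, to leading order, a linear
function of the bracket \([X,Y]\). The estimate near \(\A\) therefore holds
already on the product group, without Lagrange multipliers or O'Neill terms.
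Near \(\B\), a different choice of weights lets us use only one O'Neill term.
An elementary quantitative form of the classification in~\cite{EK08}
replaces the rank computations for the curvature Hessian.

\medskip
\noindent\textbf{The role of AI and of computation.}
The construction and the text were produced by an AI model. No machine
calculation enters the proof, and no result of the 2026 preprints is assumed.

\medskip
\noindent\textbf{Paper organization.}
The metrics are introduced in Section~\ref{sec:metric}, and the nearly flat
planes are located in Section~\ref{sec:zero}. Section~\ref{sec:reduction}
deduces the main results from two local estimates. These are proved in
Sections~\ref{sec:B} and~\ref{sec:A}, using the curvature formula of
Section~\ref{sec:variation}.

\section{The metric and its perturbations}\label{sec:metric}

The sphere \(\Sigma\) is the quotient of \(G=\Sp(2)\) by the free action
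\begin{equation}\label{eq:GM}
 q\cdot g=\diag(q,1)\,g\,\diag(\bar q,\bar q),\qquad q\in\Sp(1).
\end{equation}
We denote the first row of \(g\) by \((a,b)\) and the quaternion units by
\(\bi,\bj,\bk\). Tangent vectors to Lie groups are always left-trivialized.
Put
\[
 \sigma_1=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad
 \sigma_3=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad
 J=\begin{pmatrix}0&-1\\1&0\end{pmatrix},
\]
and write \(p\in\mathfrak{sp}(2)\) in the two ways
\[
 p=\begin{pmatrix}p_1&-\bar x\\x&p_2\end{pmatrix}
  =v_0I+v_1\sigma_1+v_3\sigma_3+\rho J,
 \qquad v_0,v_1,v_3\in\im\HH,\quad\rho\in\mathbb R.
\]
Thus \(p_1=v_0+v_3\), \(p_2=v_0-v_3\), \(x=\rho+v_1\), and
\begin{equation}\label{eq:identity}
 p_2x-xp_1=2\bigl(v_0\times v_1-\rho v_3+\ip{v_1}{v_3}\bigr).
\end{equation}
The bi-invariant norm is
\(|p|^2=-\re\tr p^2=2(|v_0|^2+|v_1|^2+|v_3|^2+\rho^2)\).
Let \(\mu_1,\mu_2\) be the diagonal entries of \(gpg^{-1}\). In particular,
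\[
 \mu_1=ap_1\bar a+bp_2\bar b+2\im(bx\bar a).
\]

Use the norm to identify covectors on \(G\) with elements \(p\). The
reference metric \(g_{0,0}\) is the quotient under \eqref{eq:GM} of the
metric whose dual is
\begin{equation}\label{eq:reference}
 |p|^2+|p_1|^2+|p_2|^2+|p_1+p_2|^2+10|\mu_2|^2.
\end{equation}
In the notation of~\cite[Section 2]{GFL26}, this is the quadratic form of
\(P_0^{-1}+10K_gK_g^T\). Its first four terms give the Eschenburg--Kerin
metric, and the last is a further Cheeger deformation~\cite{C73}.

Let \(E=G\times\Sp(1)^4\), with points \(m=(g,k_1,k_2,k_3,k_4)\) and Lie
algebra \(\mathfrak e\). Give it the bi-invariant metric
\[
 Q(X,X)=|X_G|^2+|X_1|^2+|X_2|^2+|X_3|^2+\tfrac1{10}|X_4|^2.
\]
Norms, inner products and gradients on \(E\) refer to \(Q\). An element
\((q_0,\dots,q_4)\) of \(\U=\Sp(1)^5\) acts isometrically by
\[
 g\mapsto\diag(q_3,q_4)\,g\,\diag(\bar q_1,\bar q_2),\qquad
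 k_\nu\mapsto q_0k_\nu\bar q_\nu\quad(\nu=1,2,3),\qquad
 k_4\mapsto k_4\bar q_4.
\]
Every orbit meets the slice \(k_1=\dots=k_4=1\), and the subgroup preserving
that slice acts on it by \eqref{eq:GM}. Hence the action is free and
\(E/\U=\Sigma\), with projection
\(m\mapsto[\diag(k_3,k_4)\,g\,\diag(\bar k_1,\bar k_2)]\).
Pairing with the generators shows that a vector \(X\) with \(X_G=p\) is
\(Q\)-horizontal exactly when
\begin{gather}
 X_1=-p_1,\qquad X_2=-p_2,\qquad X_3=\mu_1,\qquad X_4=10\mu_2,
 \label{eq:hor1}\\
 k_3\mu_1\bar k_3=k_1p_1\bar k_1+k_2p_2\bar k_2.\label{eq:hor2}
\end{gather}

Our perturbations are quadratic forms in \(p=X_G\), which we identify with
symmetric tensors on \(E\). Set
\[
 f=|a|^2-\tfrac12,\qquad \chi=\bar k_1k_3,\qquad
 \Omega=\im(bx\bar a),\qquad \tau=\bar ab\,p_2-p_1\bar ab,
\]
and define
\begin{equation}\label{eq:tensors}
\begin{aligned}
 h_\B&=fS,\qquad\text{where }S=3|\Omega|^2-|\tau|^2,\\
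 h_\A&=3\re(\chi a)\bigl(|p_1|^2-|p_2|^2\bigr)
        +2\re\bigl(\chi b\,(p_2x-xp_1)\bigr),\\
 h_2&=\tfrac{29}4|a|^2|p_1|^2-(\re\chi a)^2|x|^2-(\re\chi bx)^2.
\end{aligned}
\end{equation}
The metric \(g_{\eps,t}\) is the quotient by \(\U\) of
\begin{equation}\label{eq:family}
 Q+h_{\eps,t},\qquad h_{\eps,t}=\eps h_\B+th_\A+t^2h_2.
\end{equation}

\begin{lemma}\label{lem:smooth}
For small \(\eps,t\), this defines a family of smooth metrics on \(\Sigma\),
smooth in the parameters. At \(\eps=t=0\) it gives the reference metric.
\end{lemma}

\begin{proof}
Under \(\U\), the quantities \(a,b,\chi,p_1,p_2,x\) become
\[
 q_3a\bar q_1,\quad q_3b\bar q_2,\quad q_1\chi\bar q_3,\quad
 q_1p_1\bar q_1,\quad q_2p_2\bar q_2,\quad q_2x\bar q_1.
\]
So the three tensors are invariant, and \(Q+h_{\eps,t}\) descends smoothly.
A covector on \(\Sigma\) at \([g]\) is an element \(p\) with
\(\mu_1=p_1+p_2\). Its pullback to \((g,1,1,1,1)\) has components
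\((p,-p_1,-p_2,\mu_1,\mu_2)\). Its squared length is therefore
\[
 \ip{(I+h_{\eps,t})^{-1}p}{p}+|p_1|^2+|p_2|^2+|p_1+p_2|^2+10|\mu_2|^2,
\]
with \(\chi=1\) in \eqref{eq:tensors}. At \(\eps=t=0\) this is
\eqref{eq:reference}.
\end{proof}

\section{The nearly flat planes}\label{sec:zero}

A \emph{frame} is a triple \((m,X,Y)\in E\times\mathfrak e\times\mathfrak e\).
We measure distances between frames in the product metric, which is
\(\U\)-invariant. A \emph{model frame} is a \(Q\)-horizontal frame
\((m,U,V)\) of one of the two forms
\begin{align*}
 \A:&\quad g=e^{\xi J},& U_G&=J,& V_G&=\bi I,\\
 \B:&\quad g=e^{-\pi J/4},& U_G&=\bi I+\sqrt3\,\bj\sigma_1,& V_G&=\bi\sigma_3.
\end{align*}
The other components of \(U,V\) are given by \eqref{eq:hor1}, and
\([U,V]=0\) in both cases. Condition \eqref{eq:hor2} becomes
\begin{align}
 \A:&\quad k_3\bi\bar k_3=k_1\bi\bar k_1+k_2\bi\bar k_2,\label{eq:condA}\\
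 \B:&\quad k_1\bi\bar k_1=k_2\bi\bar k_2
        =\tfrac12k_3(\bi+\sqrt3\,\bj)\bar k_3.\label{eq:condB}
\end{align}
The model frames form a compact set. Write \(X^v\) for the \(Q\)-orthogonal
projection of \(X\) to the tangent space of the orbit.

\begin{lemma}\label{lem:near}
There are \(\delta_0,C>0\) with the following property. Let \(X,Y\) be
\(Q\)-orthonormal at \(m\), and suppose that
\[
 \delta:=|[X,Y]|+|X^v|+|Y^v|\le\delta_0.
\]
After moving by \(\U\) and changing the basis of the plane, the frame lies
within \(C\delta\) of a model frame. The change of basis and its inverse are
bounded by \(C\).
\end{lemma}

\begin{proof}
Write \(\approx\) for equality up to \(O(\delta)\). We may replace \(X,Y\) by
their horizontal parts and assume that all \(k_\nu=1\). The vectors are then
determined by their \(G\)-components \(p,p'\), both of which satisfy
\begin{equation}\label{eq:H}
 ap_1\bar a+bp_2\bar b+2\im(bx\bar a)=p_1+p_2.
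\end{equation}
By \eqref{eq:hor1}, the brackets \([p,p']\), \([p_1,p_1']\), \([p_2,p_2']\)
and \([p_1+p_2,p_1'+p_2']\) are all \(\approx0\).

Rotate the basis so that \(x\perp x'\) and \(|x'|\le|x|\). The upper left
entry of \([p,p']\) is \([p_1,p_1']-2\im(\bar xx')\), so
\(|x||x'|\approx0\). For small \(\delta\), the norm \(|x|\) is bounded away
from zero. Otherwise a limit would give a horizontal commuting plane of
diagonal matrices. Such a plane is spanned by some \(\diag(y,0)\) and
\(\diag(0,z)\), and \eqref{eq:H} would force \(|a|=|b|=1\).

Thus \(x'\approx0\), and the lower left entry of \([p,p']\) gives
\(xp_1'\approx p_2'x\). Moreover \(p_1,p_2\) are, up to \(O(\delta)\),
multiples of \(p_1',p_2'\). After rescaling and subtracting a multiple of
\(p'\) from \(p\), we have
\[
 p'\approx\begin{pmatrix}y&0\\0&z\end{pmatrix},\qquad
 p\approx\begin{pmatrix}\lambda y&-\bar x\\x&-\lambda z\end{pmatrix},
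 \qquad |x|=|y|=1,\quad z=xy\bar x,
\]
with \(\lambda\) real and bounded. The last of the four brackets gives
\(\lambda[y,z]\approx0\).

Equation \eqref{eq:H} for \(p\) shows that
\(\im(bx\bar a)=O(|\lambda|+\delta)\). The norm of this quaternion is the
area spanned by \(a\) and \(bx\), and \(|a|^2+|bx|^2=1\). Hence, for some
\(\xi\) and some unit quaternion \(A\),
\[
 (a,bx)=(A\cos\xi,-A\sin\xi)+O(|\lambda|+\delta),\qquad
 Ay\bar A=y+z+O(|\lambda|+\delta),
\]
where the second relation is \eqref{eq:H} for \(p'\). Fix a small constant
\(\lambda_0>0\).

\emph{Suppose \(|\lambda|\le\lambda_0\).} Then \(|y+z|\) is close to one, so
\([y,z]\) is bounded away from zero and \(\lambda\approx0\). Apply
\((1,A,A\bar x,1,q_4)\in\U\), with \(q_4\) chosen to normalize the second row
of \(g\). This gives \(g\approx e^{\xi J}\), \(p\approx J\) and
\(p'\approx Ay\bar A\,I\). A simultaneous conjugation
\((q,\dots,q)\) turns \(Ay\bar A\) into \(\bi\). By horizontality,
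\eqref{eq:condA} holds up to \(O(\delta)\). Move \(k_2\) by \(O(\delta)\) so
that the two unit vectors on its right side meet at the angle \(2\pi/3\).
Moving \(k_3\) by \(O(\delta)\) then makes \eqref{eq:condA} exact.

\emph{Suppose \(|\lambda|>\lambda_0\).} Then \(z\approx\pm y\). Equation
\eqref{eq:H} for \(p'\) gives \(|y+z|\le1+O(\delta)\), so \(z\approx-y\) and
\(ay\bar a\approx by\bar b\). Thus \((a,b)\approx(A,B)/\sqrt2\) for unit
quaternions with \(Ay\bar A\approx By\bar B\). Divide \(p\) by \(\lambda\),
so that \(|\mu_1|=|p_1+p_2|\approx2\). Apply \((1,A,B,1,q_4)\) and a
simultaneous conjugation. Since \(xy\approx-yx\), we can arrange that
\[
 g\approx e^{-\pi J/4},\qquad p'\approx\bi\sigma_3,\qquad
 p\approx\bi I+\varrho\,\bj\sigma_1,\quad\varrho\ge0.
\]
Now \(\mu_1\approx\bi+\varrho\bj\), and its length has not changed, so
\(\varrho\approx\sqrt3\). Condition \eqref{eq:condB} holds up to
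\(O(\delta)\), and becomes exact after moving \(k_2,k_3\) by \(O(\delta)\).
\end{proof}

The \emph{flat} of a model frame is the surface \(m\exp(\xi U+\eta V)\). Its
coordinate fields are the left-invariant fields \(U\) and \(V\).

\begin{lemma}\label{lem:flats}
Along an \(\A\) flat, the one-forms \(\Omega\) and \(\tau\) vanish on \(U\)
and \(V\). Along a \(\B\) flat,
\[
 f=0,\qquad S(U,U)=\tfrac94,\qquad S(U,V)=0,\qquad S(V,V)=-1.
\]
In particular \(h_\B(U,\cdot)=h_\B(V,\cdot)=0\) at every model frame.
\end{lemma}

\begin{proof}
On an \(\A\) flat the first row has the form
\((\cos\xi,-\sin\xi)e^{\eta\bi}\). Both \(b\bar a\) and \(\bar ab\) are real,
which proves the first claim. For \(\B\), the identity
\((1,1)U_G=(\bi+\sqrt3\bj)(1,1)\) gives
\[
 (a,b)=\tfrac1{\sqrt2}\,e^{\xi(\bi+\sqrt3\bj)}(e^{\eta\bi},e^{-\eta\bi}).
\]
Hence \(f=0\) and \(\bar ab=\frac12e^{-2\eta\bi}\), so \(\tau(U)=0\) and
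\(|\tau(V)|=1\). Finally \(\Omega(V)=0\), and
\(e^{-\eta\bi}\bj e^{-\eta\bi}=\bj\) gives \(|\Omega(U)|^2=3/4\).
\end{proof}

\section{Reduction to two local estimates}\label{sec:reduction}

From now on \(0<t\le\eps^2\), \(\eps\) is small, and \(h=h_{\eps,t}\). All
constants are independent of \(\eps\), \(t\) and the frame.

Let \((m,X,Y)\) be horizontal for \(Q+h\), and put \(\gamma=[X,Y]\). Denote
by \(\kappa\) the curvature numerator \(g_{\eps,t}(R(X,Y)Y,X)\) of the
projected pair, and by \(\kappa_{Q+h}\) the corresponding numerator on \(E\).
O'Neill's formula~\cite{O66} states that
\begin{equation}\label{eq:oneill}
 \kappa=\kappa_{Q+h}+\tfrac34\|\mathcal V\|_{Q+h}^2,
\end{equation}
where \(\mathcal V\) is the \((Q+h)\)-vertical part of the bracket of
horizontal extensions of \(X,Y\).

Suppose that the frame is at a small distance \(d\) from a model frame.
Horizontality means \(\ip XW=-h(X,W)\) for vertical \(W\), so
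Lemma~\ref{lem:flats} gives
\begin{equation}\label{eq:defect}
 |X^v|+|Y^v|=O(\eps d+t).
\end{equation}
Propositions~\ref{prop:B} and~\ref{prop:A} will show that
\begin{align}
 \kappa&\ge c\,(|\gamma|^2+\eps^2)-C(\eps d^2+\eps^3+t)
   &&\text{near }\B,\label{eq:estB}\\
 \kappa&\ge c\,(|\gamma|^2+t^2)-C\eps(d^2+t^2)
   &&\text{near }\A.\label{eq:estA}
\end{align}

\begin{proof}[Proof of the main results]
Lift a plane in \(T\Sigma\) horizontally for \(Q+h\), and choose a
\(Q\)-orthonormal basis \(X,Y\). Then \(|X^v|+|Y^v|=O(\eps)\), and
\(\kappa\ge\frac14|\gamma|^2-O(\eps)\) by \eqref{eq:oneill}. Take
\(\delta_0\) in Lemma~\ref{lem:near} small enough for
\eqref{eq:estB}--\eqref{eq:estA} to apply at distance \(C\delta_0\). If
\(|\gamma|\ge\delta_0/2\), then \(\kappa\) exceeds a positive constant for
small \(\eps\).

Otherwise Lemma~\ref{lem:near} provides a new frame for the plane, at
distance \(d\le C(|\gamma|+|X^v|+|Y^v|)\) from a model frame. Insert
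\eqref{eq:defect} and absorb the term \(\eps d\) to obtain
\[
 d\le C(|\gamma|+t).
\]
Near \(\A\), the error in \eqref{eq:estA} is now
\(O(\eps)(|\gamma|^2+t^2)\), so \(\kappa\ge ct^2/2\). Near \(\B\), the error
in \eqref{eq:estB} is \(O(\eps)(|\gamma|^2+\eps^2)+O(t)\), so
\(\kappa\ge c\eps^2/2\) when \(t\le c_0\eps^2\) and \(c_0\) is small. The
Gram determinants are bounded in all three cases, which proves
Corollary~\ref{cor:region}. For \(\eps\le c_0\) we may take \(t=\eps^3\).
Together with Lemma~\ref{lem:smooth}, this proves Theorem~\ref{thm:main}.
\end{proof}

\section{Curvature of the perturbed product}\label{sec:variation}

Regard a symmetric tensor \(h\) as a function on \(E\) with values in the
self-adjoint endomorphisms of \(\mathfrak e\). Let \(D_Z\) denote
differentiation along the left-invariant field \(Z\). For
\(X,Y\in\mathfrak e\) and \(\gamma=[X,Y]\), define
\begin{align}
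 \C_h(X,Y)&=\tfrac12\bigl((D_Xh)Y+(D_Yh)X+[X,hY]+[Y,hX]-\grad h(X,Y)\bigr),
 \label{eq:C}\\
 P_h&=\tfrac12(D_XD_Y+D_YD_X)h(X,Y)-\tfrac12D_X^2h(Y,Y)-\tfrac12D_Y^2h(X,X),
 \label{eq:P}\\
 L_h&=P_h+\tfrac32\ip{(D_Xh)Y-(D_Yh)X}{\gamma}
      +\tfrac12\ip{[X,hY]-[Y,hX]}{\gamma}-\tfrac34h(\gamma,\gamma).
 \label{eq:L}
\end{align}

\begin{lemma}\label{lem:curvature}
If \(Q+h\) is positive definite, then
\[
 \kappa_{Q+h}=\tfrac14|\gamma|^2+L_h
  +\ip{\C_h(X,Y)}{(I+h)^{-1}\C_h(X,Y)}
  -\ip{\C_h(X,X)}{(I+h)^{-1}\C_h(Y,Y)}.
\]
\end{lemma}

\begin{proof}
The connection of \(Q\) is \(\nabla_XY=\frac12[X,Y]\), so \eqref{eq:C} says
that
\[
 2\ip{\C_h(X,Y)}Z=\nabla_Xh(Y,Z)+\nabla_Yh(X,Z)-\nabla_Zh(X,Y).
\]
At the center of \(Q\)-normal coordinates, these are twice the lowered
Christoffel symbols of \(Q+h\). The coordinate expression for the numerator
is linear in the second derivatives of the metric, apart from the displayed
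products of Christoffel symbols. It remains to identify the part linear in
\(h\) with \(L_h\).

That part is the first variation of the numerator, which
by~\cite[Theorem 1.174]{B87} is
\[
 \ip{(\nabla_X\C_h)(Y,Y)-(\nabla_Y\C_h)(X,Y)}X+h(R(X,Y)Y,X).
\]
Let \(T_1\) and \(T_2\) be the two inner products in \eqref{eq:L}, without
their coefficients, so that \(T_2=h(X,[Y,\gamma])-h(Y,[X,\gamma])\). By the
Ricci identity and \(R(X,Y)Y=\frac14[Y,\gamma]\), the variation equals
\[
 \tfrac12(\nabla^2_{X,Y}+\nabla^2_{Y,X})h(X,Y)
 -\tfrac12\bigl(\nabla^2_{X,X}h(Y,Y)+\nabla^2_{Y,Y}h(X,X)\bigr)+\tfrac18T_2.
\]
Parallel transport along \(m\exp(sZ)\) is \(\exp(-\frac s2\ad_Z)\).
Differentiate \(h\) twice on parallel fields and polarize in \(Z\). The first
term gives the first term of \(P_h\), plus
\(\frac12T_1+\frac18T_2-\frac14h(\gamma,\gamma)\). The second gives the rest
of \(P_h\), plus \(T_1+\frac14T_2-\frac12h(\gamma,\gamma)\). The total is
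\(L_h\).
\end{proof}

At a model frame we write
\[
 \Delta_h=|\C_h(U,V)|^2-\ip{\C_h(U,U)}{\C_h(V,V)}.
\]
Note that \(\gamma=O(d)\) at distance \(d\) from a model frame.

\section{The estimate near the \texorpdfstring{\(\B\)}{B} family}\label{sec:B}

Here the first variation depends, to leading order, on only five components
of \(\gamma\).

\begin{proposition}\label{prop:B}
Inequality \eqref{eq:estB} holds for every \((Q+h_{\eps,t})\)-horizontal
frame at a sufficiently small distance \(d\) from a model frame of type
\(\B\).
\end{proposition}

\begin{proof}
Moving the frame by an element of \(\U\) within \(O(d)\) of the identity, we
may assume that \(g\) is a real rotation with \(a,b>0\). Then \(f=O(d)\) and
\(2ab=1+O(d^2)\). Write \(\equiv\) for equality up to \(O(d^2+\eps d+t)\). By
\eqref{eq:defect}, the relations \eqref{eq:hor1} and \eqref{eq:hor2} hold for
\(X\) and \(Y\) in this sense.

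\smallskip
\emph{Step 1: the two variations.}
Along \(g\exp(sp)\) one has \(\dot a=ap_1+bx\) and \(\dot b=bp_2-a\bar x\).
At our point, \eqref{eq:identity} therefore gives
\begin{gather*}
 D_pf=2ab\rho,\qquad
 D_p^2f=-4f|x|^2+4ab\ip{v_1}{v_3},\\
 \mu_1=v_0+(2fv_3+2ab\,v_1),\qquad \mu_2=v_0-(2fv_3+2ab\,v_1).
\end{gather*}
At the model frame, Lemma~\ref{lem:flats} shows that
\(\C_{h_\B}=-\frac12S\grad f\) on the plane. Since \(\grad f=J/2\) there,
\begin{equation}\label{eq:DeltaB}
 \Delta_{h_\B}=\tfrac14\cdot\tfrac94\cdot\tfrac12=\tfrac9{32}.
\end{equation}
Write
\[
 X_G-U_G=u_0I+u_1\sigma_1+u_3\sigma_3+\rho J,\qquad
 Y_G-V_G=w_0I+w_1\sigma_1+w_3\sigma_3+\rho'J.
\]
All these coefficients are \(O(d)\). Superscripts \(i,j\) denote their
\(\bi\)- and \(\bj\)-components.

By Lemma~\ref{lem:flats}, the function \(f\) and its derivatives along
\(X,Y\) are \(O(d)\). So are \(S(X,Y)\) and the derivatives along \(X,Y\) of
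the three entries of \(S\) on the plane. The product rule in
\eqref{eq:P}--\eqref{eq:L} leaves
\begin{equation}\label{eq:LB1}
 L_{h_\B}\equiv\tfrac12D_X^2f-\tfrac98D_Y^2f
  \equiv-3\omega+\sqrt3\,u_3^j+\tfrac34w_1^i,
 \qquad\text{where }\omega=w_1^i+2f.
\end{equation}

\smallskip
\emph{Step 2: five components of the bracket.}
Let \(\gamma_I\) and \(\gamma_\sigma\) be the coefficients of \(\bk I\) and
\(\bk\sigma_1\) in \(\frac12\gamma_G\). Let \(\gamma_K,\gamma_H,\gamma_L\) be
the coefficients of \(\bk\) in \(\frac14(\gamma_1+\gamma_2)\),
\(\frac12\gamma_3\) and \(\frac1{200}\gamma_4\), respectively. The
coefficients of \(I\) and \(\sigma_1\) in \(\frac12[p,p']\) are
\[
 v_0\times v_0'+v_1\times v_1'+v_3\times v_3'
 \qquad\text{and}\qquad
 v_0\times v_1'+v_1\times v_0'+\rho v_3'-\rho'v_3.
\]
Also \(\mu_{1,2}(X)=\bi\pm\sqrt3\bj+O(d)\) and
\(\mu_{1,2}(Y)\equiv w_0\pm(w_1+2f\bi)\). With \eqref{eq:hor1}, this gives
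\begin{equation}\label{eq:five}
\begin{gathered}
 \gamma_I\equiv w_0^j-u_3^j-\sqrt3\,w_1^i,\qquad
 \gamma_\sigma\equiv w_1^j-\sqrt3\,w_0^i,\qquad
 \gamma_K\equiv w_0^j-u_3^j,\\
 \gamma_H\equiv w_0^j+\gamma_\sigma-\sqrt3\,\omega,\qquad
 \gamma_L\equiv w_0^j-\gamma_\sigma-\sqrt3\,\omega.
\end{gathered}
\end{equation}

Let \(y\) be the unit vector \eqref{eq:condB} of the model frame, and take
the inner product of \eqref{eq:hor2} for \(Y\) with \(y\). The two vectors on
the right side are \(y+O(d)\) and \(-y+O(d)\). Up to \(O(d^2)\), they
contribute \(|p_1(Y)|-|p_2(Y)|\equiv2w_0^i\). Hence
\[
 \tfrac12(w_0^i+\omega)+\tfrac{\sqrt3}2(w_0^j+w_1^j)\equiv2w_0^i,
 \qquad\text{that is,}\qquad
 \omega\equiv-\sqrt3\,(w_0^j+\gamma_\sigma).
\]
Combining this with \eqref{eq:five}, we find
\[
 \omega\equiv-\tfrac{\sqrt3}4\gamma_H,\qquad
 u_3^j\equiv\tfrac14\gamma_H-\gamma_\sigma-\gamma_K,\qquad
 \sqrt3\,w_1^i\equiv\gamma_K-\gamma_I,\qquad
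 \gamma_L\equiv\gamma_H-2\gamma_\sigma.
\]
Substitution in \eqref{eq:LB1} yields
\begin{equation}\label{eq:LB2}
\begin{aligned}
 \tfrac1{\sqrt3}L_{h_\B}
 &\equiv\gamma_H-\gamma_\sigma-\tfrac34\gamma_K-\tfrac14\gamma_I\\
 &\equiv\tfrac14(\gamma_I-\gamma_K)-\tfrac12(\gamma_I+\gamma_K)
   +\tfrac13\gamma_\sigma+\tfrac13\gamma_H+\tfrac23\gamma_L.
\end{aligned}
\end{equation}

\smallskip
\emph{Step 3: one O'Neill term.}
The left-invariant field \(W=(\bk I,\bk,\bk,0,0)\) is vertical, with
\(|W|^2=4\) and \(\ip W\gamma=4(\gamma_I+\gamma_K)\). The one-form
\(\theta=(Q+h)(W,\cdot)\) vanishes on horizontal fields, so
\[
 -\theta(\mathcal V)=d\theta(X,Y)
 =(D_Xh)(W,Y)-(D_Yh)(W,X)-(Q+h)(W,\gamma).
\]
The tensors \(h,D_Xh,D_Yh\) are \(O(\eps d+t)\). By Cauchy--Schwarz, the last
term of \eqref{eq:oneill} is thus at least
\(\frac3{16}\ip W\gamma^2-O(\eps d^2+t)\). Put
\(N=\frac14|\gamma|^2+\frac3{16}\ip W\gamma^2\). Then
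\begin{align*}
 N&\ge2\gamma_I^2+2\gamma_K^2+2\gamma_\sigma^2+\gamma_H^2+1000\gamma_L^2
      +3(\gamma_I+\gamma_K)^2\\
  &=(\gamma_I-\gamma_K)^2+4(\gamma_I+\gamma_K)^2+2\gamma_\sigma^2
      +\gamma_H^2+1000\gamma_L^2.
\end{align*}
Since
\[
 3\Bigl(\frac1{16}+\frac1{16}+\frac1{18}+\frac19+\frac1{2250}\Bigr)
 =\frac78+\frac1{750}<1,
\]
Cauchy--Schwarz in \eqref{eq:LB2} gives
\(|L_{h_\B}|\le\sqrt N+O(d^2+\eps d+t)\).
Lemma~\ref{lem:curvature}, \eqref{eq:oneill} and \eqref{eq:DeltaB} now imply
\[
 \kappa\ge N-\eps\sqrt N+\tfrac9{32}\eps^2-O(\eps d^2+\eps^2d+\eps^3+t).
\]
The main term is \((\sqrt N-\eps/2)^2+\eps^2/32\), a positive definite form
in \((\sqrt N,\eps)\). As \(N\ge\frac14|\gamma|^2\) and
\(\eps^2d\le\eps d^2+\eps^3\), this proves \eqref{eq:estB}.
\end{proof}

\section{The estimate near the \texorpdfstring{\(\A\)}{A} family}\label{sec:A}

Fix a model frame of type \(\A\), and parametrize its flat so that
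\(g=e^{\xi J}e^{\eta\bi}\). Along the flat, \(D_U=\partial_\xi\) and
\(D_V=\partial_\eta\). Put \(r=\cos\xi\) and \(s=\sin\xi\).

By \eqref{eq:hor1}, \(U_1=U_3=0\), \(V_1=-\bi\) and \(V_3=\bi\). Hence
\(\chi=e^{\eta\bi}\chi_0e^{\eta\bi}\) for a constant unit quaternion
\(\chi_0\), and
\[
 \chi a=r\psi,\qquad \chi b=-s\psi,\qquad
 \psi:=e^{\eta\bi}\chi_0e^{2\eta\bi}=\alpha+\beta\bi+n,
\]
with \(\alpha,\beta\) real and \(n\in\operatorname{span}\{\bj,\bk\}\).
Condition \eqref{eq:condA} gives \(\ip{k_1\bi\bar k_1}{k_3\bi\bar k_3}=1/2\).
Equivalently, \(\alpha^2+\beta^2-|n|^2=\ip{\bi}{\psi\bi\bar\psi}=1/2\).
Since \(\partial_\eta\psi=\bi\psi+2\psi\bi\), we obtain
\begin{equation}\label{eq:ode}
 \alpha^2+\beta^2=\tfrac34,\qquad |n|^2=\tfrac14,\qquad
 \partial_\eta\alpha=-3\beta,\quad \partial_\eta\beta=3\alpha,\quad
 \partial_\eta n=-\bi n.
\end{equation}
The brackets we need are, for \(v\in\im\HH\) and \(\nu=1,3\),
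\begin{equation}\label{eq:brackets}
 [U,v\sigma_3]=2v\sigma_1,\qquad [U,v\sigma_1]=-2v\sigma_3,\qquad
 [V,v\sigma_\nu]=2(\bi\times v)\sigma_\nu.
\end{equation}
Note that \(\bi\times n=\bi n\), and that \(\bi,n,\bi n\) are mutually
orthogonal.

\begin{lemma}\label{lem:A}
There is a vector \(\Lambda\in\mathfrak{sp}(2)\), depending on the model
frame and uniformly bounded, such that
\[
 L_{h_\A}=\ip\Lambda\gamma+O(d^2)
\]
on all frames at distance \(d\) from it. At the model frame,
\begin{equation}\label{eq:eighth}
 \Delta_{h_\A}+L_{h_2}-|\Lambda|^2=\tfrac18.
\end{equation}
\end{lemma}

\begin{proof}
Along the flat, \eqref{eq:identity} turns the definition of \(h_\A\) into
\[
 h_\A(p,p)=12r\alpha\ip{v_0}{v_3}-4s\alpha\ip{v_1}{v_3}
           +4s\ip{\beta\bi+n}{v_0\times v_1-\rho v_3}.
\]
Polarizing at \(U_G=J\) and at \(V_G=\bi I\) gives
\[
 \Gamma_1:=h_\A U=-s(\beta\bi+n)\sigma_3,\qquad
 \Gamma_2:=h_\A V=3r\alpha\,\bi\sigma_3-s\,\bi n\,\sigma_1.
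\]
By \eqref{eq:ode} and \eqref{eq:brackets},
\begin{equation}\label{eq:table}
\begin{aligned}
 \partial_\xi\Gamma_1&=-r(\beta\bi+n)\sigma_3,&\qquad
 [U,\Gamma_1]&=-2s(\beta\bi+n)\sigma_1,\\
 \partial_\eta\Gamma_1&=s(\bi n-3\alpha\bi)\sigma_3,&
 [V,\Gamma_1]&=-2s\,\bi n\,\sigma_3,\\
 \partial_\xi\Gamma_2&=-3s\alpha\,\bi\sigma_3-r\,\bi n\,\sigma_1,&
 [U,\Gamma_2]&=6r\alpha\,\bi\sigma_1+2s\,\bi n\,\sigma_3,\\
 \partial_\eta\Gamma_2&=-9r\beta\,\bi\sigma_3-s\,n\sigma_1,&
 [V,\Gamma_2]&=2s\,n\sigma_1.
\end{aligned}
\end{equation}
In the difference
\[
 \Theta:=\partial_\xi\Gamma_2-\partial_\eta\Gamma_1
        =-\bi n\,(r\sigma_1+s\sigma_3),
\]
the terms in \(\alpha\) cancel. Using \eqref{eq:ode} and
\eqref{eq:brackets} once more, we see that \(\Theta\) is parallel along the
flat:
\begin{equation}\label{eq:parallel}
 \partial_\xi\Theta=-\tfrac12[U,\Theta],\qquad
 \partial_\eta\Theta=-\tfrac12[V,\Theta].
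\end{equation}

Every \(p\) in the span of \(J\) and \(\bi I\) satisfies \(|p_1|=|p_2|\) and
\(p_2x=xp_1\). So the functions \(h_\A(U,U)\), \(h_\A(U,V)\) and
\(h_\A(V,V)\) vanish on all of \(E\). Write \(X=U+\dot U\) and
\(Y=V+\dot V\). To first order in \(d\), only the change in the arguments of
\(h_\A\) contributes to \eqref{eq:P}. Up to \(O(d^2)\), this gives
\begin{align*}
 P_{h_\A}&=\partial_\xi\partial_\eta
     \bigl(\ip{\Gamma_2}{\dot U}+\ip{\Gamma_1}{\dot V}\bigr)
     -\partial_\xi^2\ip{\Gamma_2}{\dot V}
     -\partial_\eta^2\ip{\Gamma_1}{\dot U}\\
 &=\ip{\partial_\eta\Theta}{\dot U}-\ip{\partial_\xi\Theta}{\dot V}
  =-\tfrac12\ip{\Theta}{[\dot U,V]+[U,\dot V]}
  =-\tfrac12\ip\Theta\gamma,
\end{align*}
where the third equality is \eqref{eq:parallel}. By \eqref{eq:L}, the first
assertion holds with
\[
 \Lambda=\Theta+\tfrac12\bigl([U,\Gamma_2]-[V,\Gamma_1]\bigr)
        =3r\alpha\,\bi\sigma_1-\bi n\,(r\sigma_1-s\sigma_3),
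 \qquad |\Lambda|^2=18r^2\alpha^2+\tfrac12.
\]

For the same reason, the gradient term of \eqref{eq:C} vanishes on \(U,V\).
Summing entries of \eqref{eq:table} gives
\begin{gather*}
 \C_{h_\A}(U,U)=-(\beta\bi+n)(r\sigma_3+2s\sigma_1),\qquad
 \C_{h_\A}(V,V)=-9r\beta\,\bi\sigma_3+s\,n\sigma_1,\\
 \C_{h_\A}(U,V)=\bigl(3\alpha\bi-\tfrac12\bi n\bigr)(r\sigma_1-s\sigma_3).
\end{gather*}
Thus \(\Delta_{h_\A}=18\alpha^2+\frac18-18r^2\beta^2+s^2\), and
\eqref{eq:ode} gives
\[
 \Delta_{h_\A}-|\Lambda|^2=18\alpha^2-\tfrac{29}2r^2+\tfrac58.
\]
Finally, along the flat \(h_2(U,U)=-\alpha^2\), \(h_2(U,V)=0\) and
\(h_2(V,V)=\frac{29}4r^2\). Therefore
\[
 L_{h_2}=\tfrac12\partial_\eta^2(\alpha^2)-\tfrac{29}8\partial_\xi^2(r^2)
  =9(\beta^2-\alpha^2)+\tfrac{29}4(r^2-s^2)
  =-18\alpha^2+\tfrac{29}2r^2-\tfrac12.
\]
The last two displays add up to \eqref{eq:eighth}.
\end{proof}

\begin{proposition}\label{prop:A}
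Inequality \eqref{eq:estA} holds for every \((Q+h_{\eps,t})\)-horizontal
frame at a sufficiently small distance \(d\) from a model frame of type
\(\A\).
\end{proposition}

\begin{proof}
We first check that \(h_\B\) is negligible. It is a sum of terms
\(\pm f\,\theta\otimes\theta\), where \(\theta\) is a constant multiple of a
real component of \(\Omega\) or \(\tau\). By Lemma~\ref{lem:flats}, the
quantities \(\theta(X)\), \(\theta(Y)\), and their first and second
derivatives along \(X,Y\), are \(O(d)\). So is \(\gamma\). On the plane, each
term of \eqref{eq:C} contains one of these factors, and each term of
\eqref{eq:L} contains two. Hence \(\C_{h_\B}=O(d)\) there, and
\(L_{h_\B}=O(d^2)\).

Consequently \(\C_h\) differs on the plane by \(O(\eps d+t^2)\) from the
value of \(t\,\C_{h_\A}\) at the model frame. Discard the last term of
\eqref{eq:oneill} and apply Lemmas~\ref{lem:curvature} and~\ref{lem:A}. Since
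\(t\le\eps\), we get
\begin{align*}
 \kappa&\ge\tfrac14|\gamma|^2+t\ip\Lambda\gamma
          +t^2(\Delta_{h_\A}+L_{h_2})-C\eps(d^2+t^2)\\
 &=\tfrac14|\gamma+2t\Lambda|^2+\tfrac18t^2-C\eps(d^2+t^2).
\end{align*}
As \(\Lambda\) is bounded, the first two terms of the last line are at least
\(c(|\gamma|^2+t^2)\). This proves \eqref{eq:estA}.
\end{proof}

\end{document}
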